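\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\bs}{\backslash}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nor}{\mathcal{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Positively curved biquotients in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A biquotient metric on $M=H\bs G/K$ is the Riemannian submersion metric induced by an arbitrary $G$-invariant metric on $G/K$, where $G$ is any compact Lie group. We prove that an even-dimensional manifold with a positively curved biquotient metric has positive Euler characteristic, and that in each even dimension there are only finitely many simply connected such manifolds. Eschenburg~\cite{Es} obtained the first statement for torus invariant metrics, and the second when in addition $G$ is simple. The first statement extends to free quotients of manifolds of cohomogeneity at most five, and this bound is sharp.
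\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Es}, Eschenburg investigated quotients $G/\!/U$, where $U\subset G\times G$ acts freely and isometrically on a compact Lie group $G$ with a left-invariant metric. He assumed that this metric is also right-invariant under a maximal torus. He showed that positive sectional curvature then forces $\rank G-\rank U\leq1$, and he classified the even-dimensional positively curved examples with $G$ simple; see~\cite{Zi} for an account. Earlier, Wallach~\cite{Wa} had classified the even-dimensional homogeneous spaces of positive curvature, and Geroch~\cite{Ge} had treated one-sided quotients $H\bs G$ for all left-invariant metrics.

We make no assumption on the group or on the invariant metric. Let $G/K$ be a compact connected Riemannian homogeneous space, and let $H\subset G$ be a closed subgroup which acts freely on it. We call the induced metric on $M=H\bs G/K$ a \emph{biquotient metric}. This class contains Eschenburg's metrics and those obtained by Wilking's doubling construction~\cite{W1}. The group $G$ need not normalize $H$, so in general it does not act on $M$, and theorems about positive curvature with symmetry do not apply.

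Two classical problems concern closed positively curved manifolds of even dimension. The first is Hopf's conjecture that the Euler characteristic is positive. It was recently disproved by a metric on $S^3\times S^3$~\cite{GFL}; see also~\cite{LP}. The second, which remains open, asks whether there are only finitely many such manifolds in each even dimension. Our main result settles both problems for biquotient metrics.

\begin{theorem}\label{T:main}
Let $n$ be even.
\begin{enumerate}
\item If $M^n=H\bs G/K$ has a biquotient metric of positive sectional curvature, then $\rank G=\rank H+\rank K$ and $\chi(M)>0$.
\item Up to diffeomorphism, only finitely many simply connected $n$-manifolds admit a biquotient metric of positive sectional curvature.
\end{enumerate}
\end{theorem}

In (2), the groups $G,H,K$ are not fixed, and no pinching is assumed. The parity is essential, because of the Aloff--Wallach spaces in dimension $7$~\cite{AW}. So is the positivity: there are infinitely many simply connected nonnegatively curved biquotients in dimension $6$~\cite{To2}. Totaro~\cite{To1} proved finiteness for $2$-connected biquotients, with no curvature hypothesis. We do not classify the finitely many manifolds in (2).

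Part (1) does not really need homogeneity. Recall that $\Ric_k>0$ means $\sum_{i=1}^k\sec(v_0,v_i)>0$ for all orthonormal $v_0,\dots,v_k$, where $1\le k<\dim M$.

\begin{theorem}\label{T:rank}
Let a compact Lie group $G$ act isometrically on a closed connected Riemannian manifold $N$, and let a closed subgroup $H\subset G$ act freely. If $M=H\bs N$ has $\Ric_k>0$, then some isotropy group satisfies
$$\rank G-\rank H-\rank G_p\leq k.$$
If $M$ is even-dimensional and has positive sectional curvature, then the left side vanishes for some $p\in N$.
\end{theorem}

For trivial $H$, this is the isotropy rank lemma of Berger~\cite{Be}, Sugahara~\cite{Su} and Grove--Searle~\cite{GS}, and its extension to $k>1$ by Mouill\'e~\cite{Mo}.

\begin{theorem}\label{T:euler}
In the setting of Theorem~\ref{T:rank}, let $q$ be the cohomogeneity of the action of $G$ on $N$, and let $K$ be its principal isotropy group. If $M$ is even-dimensional, has positive sectional curvature, and
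$$q-(\rank G-\rank H-\rank K)\leq5,$$
then $\chi(M)>0$. In particular this holds whenever $q\leq5$.
\end{theorem}

For trivial $H$, this is due to P\"uttmann and Searle~\cite{PS}. The metric of~\cite{GFL}, with $G$ trivial, shows that $5$ cannot be replaced by $6$. Part (1) of Theorem~\ref{T:main} is the case $q=0$ of these two theorems. Part (2) is proved in Sections~\ref{S:reduced} and~\ref{S:finite}.

\section{Curvature formulas}\label{S:curv}

In this section, $N$, $G$, $H$ and $M=H\bs N$ are as in Theorem~\ref{T:rank}, with no hypothesis on the curvature. Passing to identity components changes no ranks and replaces $M$ by a finite Riemannian cover, so we assume that $G$ and $H$ are connected. Let $g$ be the metric of $N$, and let $\kappa_N$ and $\kappa_M$ denote unnormalized sectional curvatures. We identify horizontal vectors with their images in $M$.

Fix an $\Ad$-invariant inner product $\lb\cdot,\cdot\rb$ on $\fr g$, and write $\ominus$ for orthogonal complements. For $Y\in\fr g$, let $Y^*$ be the action field on $N$. The moment map $\mu:TN\to\fr g$ is the equivariant map defined by
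$$\lb\mu(v),Y\rb=g(v,Y^*).$$
Thus $v$ is horizontal for $N\to M$ if and only if $\mu(v)\perp\fr h$.

Choose maximal tori $T_H\subset H$ and $T\subset G$ with $T_H\subset T$. Let $S\subset T$ be a subtorus which has a fixed point, and whose dimension is the largest rank of an isotropy group of $G$. Let $N'$ be a component of its fixed point set, and let $C$ be its centralizer in $G$. Then $N'$ is totally geodesic, and the connected group $C$ acts on it. The isotropy algebra of $C$ at every point of $N'$ is exactly $\fr s$, since any further element would span with $\fr s$ a larger abelian subalgebra. Let $\Nor_x\subset T_xN'$ be the normal space of the $C$-orbit of $x$, and let $d$ be its dimension. As $H$ acts freely, $\fr s\cap\fr t_H=0$. Define
$$\fr a=\fr t\ominus(\fr s+\fr t_H),\qquad \rho=\dim\fr a=\rank G-\rank H-\dim S.$$

\begin{lem}\label{L:hor}
For $x\in N'$, the map $\mu$ sends $T_xN'$ onto $\fr c\ominus\fr s$ with kernel $\Nor_x$. If $\mu(v)\in\fr a$, then $v$ is horizontal. Moreover, $\dim M\equiv d+\rho\pmod 2$.
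\end{lem}

\begin{proof}
Vectors tangent to $N'$ are fixed by $S$, so their moments lie in $\fr c$. The restriction $\mu:T_xN'\to\fr c$ is adjoint to the map $Y\mapsto Y^*(x)$, which has kernel $\fr s$. This gives the first claim.

The projection to $\fr h$ of an element of $\fr t$ commutes with $\fr t_H$, and so lies in $\fr t_H$. Hence $\fr a\perp\fr h$, which is the second claim.

Finally, $N'$ has even codimension, and the dimension of a compact Lie group has the parity of its rank. So modulo $2$,
$$\dim M\equiv\dim N'-\rank H\equiv d+(\rank G-\dim S)-\rank H=d+\rho.\qedhere$$
\end{proof}

Assume now that $\rho>0$. Choose $X\in\fr a\setminus\{0\}$ on which every root that is nonzero on $\fr a$ is nonzero. Then every element of $\fr g$ which commutes with $X$ commutes with all of $\fr a$. By Lemma~\ref{L:hor}, there is a unique vector field $Z$ on $N'$ which is tangent to the $C$-orbits and satisfies
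$$\mu(Z)\equiv X.$$
It is smooth, nowhere zero and horizontal. Let $p\in N'$ be a maximum point of $f=|Z|^2$.

Maximizing this function for a generic $X$ is the technique of Geroch~\cite{Ge} in the case $N=G$. Tapp~\cite{Ta} applied it to homogeneous bundles, and as in~\cite{Ta} we will bound the O'Neill term by dropping the vertical projection. For torus actions, compare also~\cite{Mo}.

Let $V\in\fr c\ominus\fr s$ be the element with $V^*(p)=Z(p)$. Define endomorphisms of $T_pN'$ by
$$Dv=\nabla_vV^*,\qquad Ev=\nabla_v(Z-V^*).$$
Then $D$ is skew-symmetric. We can write $Z-V^*$ as a combination of action fields of $C$ with coefficients that vanish at $p$, so $E$ takes values in the tangent space of the orbit. We write $\top$ for the projection to this tangent space, and $\perp$ for the projection to $\Nor_p$.

\begin{lem}\label{L:curv}
We have $DZ(p)=0$. If $v\in T_pN'$ satisfies $\mu(v)\in\fr a$ and $(Dv)^\perp=0$, then $\kappa_M(v,Z(p))\leq0$.
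\end{lem}

\begin{proof}
The function $g(Z,V^*)=\lb X,V\rb$ is constant on $N'$, and
\begin{equation}\label{E:f}
f=2\lb X,V\rb-|V^*|^2+|Z-V^*|^2.
\end{equation}
The last term vanishes to second order at $p$, so $p$ is a critical point of $|V^*|^2$. As $D$ is skew, this says that $DZ(p)=0$. Also, for $Y\in\fr c$ we have at $p$
$$0=g(\nabla_{Y^*}V^*,V^*)=g([Y^*,V^*],V^*)=-\lb[Y,V],X\rb=-\lb Y,[V,X]\rb.$$
Therefore $[V,X]=0$, and by the choice of $X$,
\begin{equation}\label{E:comm}
[V,\fr a]=0.
\end{equation}

Since $V^*$ is a Killing field, $\frac12\Hess|V^*|^2(v,v)=|Dv|^2-\kappa_N(v,V^*)$. The Hessian of $f$ is nonpositive at $p$, so \eqref{E:f} gives
\begin{equation}\label{E:hess}
\kappa_N(v,Z(p))\leq|Dv|^2-|Ev|^2.
\end{equation}

Now let $\mu(v)\in\fr a$ and $Y\in\fr c$. Differentiating the constant function $g(Z,Y^*)$, we find at $p$ that
\begin{align*}
g(\nabla_vZ,Y^*)&=-g(V^*,\nabla_vY^*)=g(\nabla_{V^*}Y^*,v)\\
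&=g(\nabla_{Y^*}V^*,v)+g([V^*,Y^*],v)\\
&=-g(Dv,Y^*)+\lb Y,[V,\mu(v)]\rb.
\end{align*}
The last term is zero by \eqref{E:comm}. Thus $(Dv+Ev)^\top=-(Dv)^\top$, which means that $Ev=-2(Dv)^\top$. If also $(Dv)^\perp=0$, then $Ev=-2Dv$ and $\nabla_vZ=-Dv$. In that case \eqref{E:hess} becomes
$$\kappa_N(v,Z(p))\leq-3|\nabla_vZ|^2.$$
The vector $v$ is horizontal, and $Z$ is horizontal along $N'$. By O'Neill's formula,
$$\kappa_M(v,Z(p))=\kappa_N(v,Z(p))+3|(\nabla_vZ)^{\mathrm{vert}}|^2\leq0.\qedhere$$
\end{proof}

\section{Proof of Theorems~\ref{T:rank} and~\ref{T:euler}}

We keep the notation of Section~\ref{S:curv}.

\begin{proof}[Proof of Theorem~\ref{T:rank}]
We must bound $\rho$, so assume that $\rho>0$. By Lemma~\ref{L:hor}, the space $\{v\in T_pN'\mid\mu(v)\in\fr a\}$ has dimension $\rho+d$. The condition $(Dv)^\perp=0$ consists of $d$ linear equations. Its solutions in this space therefore form a subspace of dimension at least $\rho$, which contains $Z(p)$. By Lemma~\ref{L:curv}, there are $\rho-1$ orthonormal horizontal vectors orthogonal to $Z(p)$, each of which spans with $Z(p)$ a plane of nonpositive curvature in $M$. So $\Ric_k>0$ implies $\rho\leq k$.

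Suppose that $M$ is even-dimensional and positively curved, and that $\rho=1$. Then $d$ is odd by Lemma~\ref{L:hor}. The skew endomorphism $v\mapsto(Dv)^\perp$ of $\Nor_p$ thus has a nonzero vector $v$ in its kernel. This vector is orthogonal to $Z(p)$ and has $\mu(v)=0$, so Lemma~\ref{L:curv} gives a contradiction. Hence $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:euler}]
The manifold $P=T_H\bs N$ is a bundle over $M$ with fiber $T_H\bs H$, and this fiber has positive Euler characteristic. So it suffices to show that $\chi(P)>0$. The torus $T$ acts on $P$, and $\chi(P)=\chi(P^T)$.

The class of $x\in N$ is fixed by $T$ if and only if the identity component $S$ of $T_x$ has dimension $\rank G-\rank H$. This is the largest dimension allowed by the freeness of $H$, and it is attained by Theorem~\ref{T:rank}. So $P^T$ is nonempty. Each of its components has the form $T_H\bs N'=T\bs N'$, with $S$ and $N'$ as in Section~\ref{S:curv} and $\rho=0$.

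Fix such a component. The group $C/S$ acts on $N'$ with finite isotropy groups, so $O=C\bs N'$ is a closed Riemannian orbifold of dimension $d$. The Borel constructions of $N'$ for $T/S$ and $C/S$ have the rational cohomology of $T\bs N'$ and $O$, and the first fibers over the second with fiber $C/T$. Hence
$$\chi(T\bs N')=\chi(C/T)\,\chi(O),$$
where $\chi(O)$ refers to the underlying space. As $\chi(C/T)>0$, it remains to show that $\chi(O)>0$.

By Lemma~\ref{L:hor}, $d$ is even. For $x\in N'$, the space $\Nor_x$ is the fixed space of the maximal torus $S\subset G_x$ in the slice representation of $G_x$. This representation has cohomogeneity $q$ and principal isotropy group $K$. Bredon's inequality \cite[Theorem IV.5.3]{Br}, used in the same way in~\cite{PS}, says that this fixed space has dimension at most $q-(\rank G_x-\rank K)$. Since $\rank G_x=\rank G-\rank H$, we get $d\in\{0,2,4\}$. The case $d=0$ is clear.

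If $d>0$, then $O$ has positive curvature. Indeed, let $v,w$ be vector fields on $N'$ with values in $\Nor$. They are horizontal for $N\to M$, and so is the $\Nor$-component of $\nabla_vw$. Hence $|(\nabla_vw)^{\mathrm{vert}}|\leq|(\nabla_vw)^\top|$. Two applications of O'Neill's formula give $\kappa_O(v,w)\geq\kappa_M(v,w)$.

Let $\hat O$ be $O$ if it is orientable, and its orientation cover otherwise. Bochner's theorem and Poincar\'e duality hold for closed orientable orbifolds, so $b_1(\hat O)=b_{d-1}(\hat O)=0$. Since $H^*(O;\Q)$ injects into $H^*(\hat O;\Q)$, all odd Betti numbers of $O$ vanish, and $\chi(O)>0$.
\end{proof}

\section{Reduced presentations}\label{S:reduced}

To prove finiteness we must first bound the size of $G$. Totaro~\cite{To1} does this by discarding superfluous factors of $G$, and we need to carry the metric through his procedure.

For a compact connected group $G$, let $L=G\times G$ act on $G$ by $(a,b)\cdot g=agb^{-1}$. Fix an invariant inner product on $\fr l$. From now on, $\mu:T^*G\to\fr l$ is the moment map of this action, so $\lb\mu(\xi),Y\rb=\xi(Y^*)$.

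A \emph{presentation} of a Riemannian manifold $M$ is a triple $(G,U,\Psi)$ of the following kind. The group $U\subset L$ is closed and connected, and acts on $G$ freely modulo a finite ineffective kernel, with quotient map $\pi:G\to M$. The map $\Psi$ is a self-adjoint endomorphism of $\fr l$ which commutes with $\Ad_U$, and
\begin{equation}\label{E:cometric}
|\xi|^2=\lb\Psi\mu(\pi^*\xi),\mu(\pi^*\xi)\rb\qquad\text{for all }\xi\in T^*M,
\end{equation}
where $\pi^*\xi$ may be taken at any point of the fiber. We do not require $\Psi$ to be definite. A presentation is \emph{reduced} if $G$ is simply connected and $U$ is not transitive on any simple factor of $G$.

\begin{lem}\label{L:reduce}
A simply connected manifold with a biquotient metric has a reduced presentation.
\end{lem}

\begin{proof}
Replacing the acting group by its identity component, or $G$ by a finite cover, changes the quotient by a finite covering. As $M$ is simply connected, these operations do not change $M$, and we use them freely.

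Write $M=H\bs G/K$ and put $U=H\times K$. The dual of the metric on $G/K$ is an $\Ad_K$-invariant quadratic form on $\fr g\ominus\fr k$, evaluated on the second component of $\mu$. Extending this form by zero gives a presentation. We may assume that $G$ is a product of simply connected simple groups and a torus. The group $U$ is transitive on the torus, for otherwise $\pi_1(M)$ would be infinite.

It now suffices to remove one factor at a time. Suppose that $G=G_1\times G_2$, with $U$ transitive on $G_2$. Let $U_1$ be the stabilizer of $e\in G_2$. Then $U_1$ acts on $G_1$ freely modulo a finite kernel, with quotient $M$. At a point $(g_1,e)$, write $\pi^*\xi=(\xi_1,\xi_2)$. Here $\xi_1$ is the pullback of $\xi$ to $G_1$. Since $\pi^*\xi$ annihilates the $U$-orbit,
$$\xi_2(Y_2^*(e))=-\lb\mu_1(\xi_1),Y_1\rb\qquad\text{for all }(Y_1,Y_2)\in\fr u\subset\fr l_1\oplus\fr l_2.$$
The map $(Y_1,Y_2)\mapsto Y_2^*(e)$ is a $U_1$-equivariant isomorphism from $\fr u\ominus\fr u_1$ to $T_eG_2$. So there is a $U_1$-equivariant linear map $\lambda:\fr l_1\to\fr l_2$, independent of $g_1$ and $\xi$, with $\mu_2(\xi_2)=\lambda(\mu_1(\xi_1))$. Substituting this in \eqref{E:cometric} expresses $|\xi|^2$ as a $U_1$-invariant quadratic form in $\mu_1(\xi_1)$. This is a presentation with $G_1$ in place of $G$.
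\end{proof}

We use the following result, which involves no metric.

\begin{theorem}[Totaro]\label{T:totaro}
For each $n$, only finitely many groups $G$ occur in reduced presentations of simply connected $n$-manifolds.
\end{theorem}

This is proved in \cite[Section 4]{To1}, as the main step towards the finiteness of $2$-connected biquotients. There $G$ is determined up to finitely many possibilities by the rational homotopy groups of $M$. These groups are in turn bounded in terms of $n$ by~\cite{FH}, because $M$ is rationally elliptic.

The next lemma is the second obstruction to positive curvature that we need. Its Jacobi field argument is of the type used by Wilking~\cite{W2} for isotropy representations.

\begin{lem}\label{L:factor}
Let $(G,U,\Psi)$ be a reduced presentation of a positively curved manifold $M$. Let $\zeta=(x,x)\in\fr l$, where $x\in\fr g$ has zero component in some simple factor. Suppose that the elements $\sigma_s=\exp(s\zeta)$ normalize $U$ and that $\Ad_{\sigma_s}$ commutes with $\Psi$. Then $\sigma_s$ acts trivially on $M$.
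\end{lem}

\begin{proof}
By \eqref{E:cometric}, $\sigma_s$ acts on $M$ by isometries. Write $G=G_1\times G_2$, where $G_1$ is simple and $x\in\fr g_2$. Since $U$ is not transitive on $G_1$, there is a nonzero $\xi_1\in T_e^*G_1$ which annihilates the $U$-orbit. For every $h\in G_2$, the covector
$$\xi_h=(\xi_1,0)\in T^*_{(e,h)}G$$
annihilates the $U$-orbit, and so defines a nonzero covector $\bar\xi_h$ on $M$. The moment $m=\mu(\xi_h)$ lies in $\fr l_1$ and does not depend on $h$.

The Hamiltonian $\frac12\lb\Psi\mu,\mu\rb$ on $T^*G$ is $U$-invariant, and by \eqref{E:cometric} it reduces to the Hamiltonian of the geodesic flow of $M$. Its Hamiltonian vector field at $\xi$ is the action field of $\Psi\mu(\xi)$; compare~\cite{GuS}. Its trajectory through $\xi_h$ is therefore $c(t)\cdot\xi_h$, where $c:\R\to L$ solves
$$c'c^{-1}=\Psi(\Ad_cm),\qquad c(0)=e.$$
The curve $c$ does not depend on $h$. It commutes with $\sigma_s$, because $\Psi$ and $m$ are $\sigma_s$-invariant. So the curves
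$$\gamma_h(t)=\pi\big(c(t)\cdot(e,h)\big)$$
are the geodesics with initial covectors $\bar\xi_h$, and $\gamma=\gamma_e$ is fixed pointwise by $\sigma_s$.

Let $\nu(t)\subset T_{\gamma(t)}M$ be the orthogonal complement of the subspace fixed by all $\sigma_s$. The bundle $\nu$ is parallel, orthogonal to $\gamma'$, and invariant under $R=R(\cdot,\gamma')\gamma'$. Let $l$ be its rank. We must show that $l=0$.

The sum of the nontrivial weight spaces of $\sigma_s$ in $T_eG$ is $[x,\fr g]\subset\fr g_2$. For $v\in[x,\fr g]$, varying $h$ in the direction $v$ gives the Jacobi field
$$J_v(t)=\pi_*c(t)_*v.$$
The map $\pi_*c(t)_*:T_eG\to T_{\gamma(t)}M$ is surjective and $\sigma_s$-equivariant. So for each $t$, the values $J_v(t)$ fill out exactly $\nu(t)$.

The tautological one-form of $T^*M$ pulls back to zero under $h\mapsto\bar\xi_h$, because $\xi_h$ vanishes on $TG_2$. Hence so does the symplectic form. The fields $J_v$ thus form an isotropic subspace of the $2l$-dimensional symplectic space of Jacobi fields in $\nu$. This subspace has dimension at most $l$, and evaluation maps it isomorphically onto $\nu(t)$ for every $t$.

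Consequently there is a symmetric operator $B(t)$ on $\nu(t)$, defined for all $t\in\R$, with $J_v'=BJ_v$. It satisfies $B'+B^2+R=0$. If $l>0$, then $b=\frac1l\tr B$ satisfies $b'+b^2\leq-\delta$ for a constant $\delta>0$. No function on all of $\R$ does so. Hence $l=0$.
\end{proof}

\section{Proof of finiteness}\label{S:finite}

Let $G=G_1\times\dots\times G_m$ be a product of simply connected simple groups. Let $T$ be a maximal torus, with Lie algebra $\fr t=\bigoplus\fr t_i$ and Weyl group $W=\prod W_i$. Put $r_i=\dim\fr t_i$ and $r=\sum r_i$. For $w\in W$, define
$$\varphi_w:\fr t\oplus\fr t\to\fr t,\qquad\varphi_w(x,y)=x-wy.$$

\begin{lem}\label{L:linear}
Let $\tau\subset\fr t\oplus\fr t$ be an $r$-dimensional subspace on which no $\varphi_w$ is injective. Then $\tau$ contains a nonzero element $(x,x)$ such that $x$ has zero component in some $\fr t_i$.
\end{lem}

\begin{proof}
Put $E_i=\fr t_i\oplus\fr t_i$. For $w\in W_i$, let $\theta_w\in\Lambda^{r_i}E_i^*$ be the pullback of a volume form of $\fr t_i$ under $(x,y)\mapsto x-wy$. We claim that these forms span $\Lambda^{r_i}E_i^*$. We have
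$$\Lambda^{r_i}E_i=\bigoplus_{k=0}^{r_i}\Lambda^{r_i-k}\fr t_i\otimes\Lambda^k\fr t_i\cong\bigoplus_{k=0}^{r_i}\End(\Lambda^k\fr t_i).$$
On the $k$-th summand, $\theta_w(\alpha\otimes\beta)=(-1)^k\alpha\wedge w\beta$. Up to a sign depending only on $k$, this is the trace pairing with $\Lambda^kw$. By a theorem of Steinberg \cite[Theorem 5.1.4]{GP}, the representations $\Lambda^k\fr t_i$ of $W_i$, for $0\le k\le r_i$, are absolutely irreducible and pairwise inequivalent. So the tuples $(\Lambda^kw)_k$ span $\bigoplus_k\End(\Lambda^k\fr t_i)$, which proves the claim.

By hypothesis, $\theta_{w_1}\wedge\dots\wedge\theta_{w_m}$ vanishes on $\tau$ for all $(w_1,\dots,w_m)\in W$. By the claim, the same is true of $\theta_1\wedge\dots\wedge\theta_m$ for arbitrary $\theta_i\in\Lambda^{r_i}E_i^*$. Let $F_i\subset\tau^*$ be the image of $E_i^*$. It follows that one cannot choose $r_i$ vectors from each $F_i$ so that all $r$ vectors are linearly independent.

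Rado's theorem on independent transversals~\cite{Ra} says that such a choice exists if $\dim\sum_{i\in I}F_i\geq\sum_{i\in I}r_i$ for every set $I$ of indices. So this inequality fails for some nonempty $I$. The annihilator of $\sum_{i\in I}F_i$ is $\tau\cap\bigoplus_{i\notin I}E_i$, and its dimension then exceeds $\sum_{i\notin I}r_i$. The map $(x,y)\mapsto x-y$ from this space to $\bigoplus_{i\notin I}\fr t_i$ has a nonzero kernel, which provides the desired element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Suppose that $M_1,M_2,\dots$ are pairwise non-diffeomorphic simply connected $n$-manifolds with positively curved biquotient metrics. We pass to subsequences without further mention. By Lemma~\ref{L:reduce} and Theorem~\ref{T:totaro}, they have reduced presentations $(G,U_j,\Psi_j)$ with the same group $G$. A biquotient has positive Euler characteristic only if the two groups have equal rank~\cite{Si}. So part (1) gives $\rank U_j=r$.

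We first show that the metrics acquire extra symmetry. The group $L$ has only finitely many conjugacy classes of connected semisimple subgroups, and conjugating $(U_j,\Psi_j)$ in $L$ does not change $M_j$. So we may write $U_j=U'Z_j$, where $U'$ is a fixed connected semisimple group, and each $Z_j$ is a subtorus of a fixed torus $A$ which centralizes $U'$.

By a diagonal argument, each character of $A$ is either trivial on $Z_j$ for all large $j$, or nontrivial on $Z_j$ for all large $j$. The characters of the first kind form a finitely generated group. Replace $A$ by the identity component of their common kernel. Then $Z_j\subset A$ for large $j$, and each nontrivial character of $A$ is nontrivial on $Z_j$ for large $j$. Only finitely many characters occur in $\End(\fr l)$. Hence we may assume that
\begin{equation}\label{E:inv}
\Psi_j\text{ commutes with }\Ad_A\text{ for all }j.
\end{equation}
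After one more conjugation, $T\times T$ contains $A$ and a maximal torus $T'$ of $U'$.

Next we remove the part of $A$ which acts trivially. Let $Y=G/U'$, a closed connected manifold, and let $\bar A$ be the quotient of $A$ which acts effectively on $Y$. The image $\bar Z_j$ of $Z_j$ in $\bar A$ has the same dimension as $Z_j$. It acts freely on $Y$, and $M_j=Y/\bar Z_j$. In particular the tori $\bar Z_j$ are pairwise distinct.

Choose a subtorus $A'\subset A$ which maps onto $\bar A$ with finite kernel $\Gamma$. Let $Z_j'$ be the identity component of the preimage of $\bar Z_j$ in $A'$, and put $T_j=T'Z_j'$. The $T_j$ are pairwise distinct $r$-dimensional subtori of $T\times T$. We claim that
\begin{equation}\label{E:isotropy}
\text{all isotropy groups of }T_j\text{ on }G\text{ have order at most }|\Gamma|\cdot|Z(G)|.
\end{equation}
Indeed, suppose that $uz$ fixes $g$, where $u\in T'$ and $z\in Z_j'$. Then $z$ fixes a point of $Y$, so $z\in\Gamma$. Given $z$, the element $u$ is determined up to the isotropy group of $U'$ at $g$. This group acts trivially on $G$, so it lies in the diagonal copy of $Z(G)$.

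Now we take a limit. Let $\omega_j\in\Lambda^r(\fr t\oplus\fr t)$ be the wedge product of a basis of the integer lattice of $T_j$. The $\omega_j$ are distinct points of a fixed lattice, so $|\omega_j|\to\infty$. For $w\in W$, the map $\varphi_w$ is the differential of the homomorphism
$$T_j\to T,\qquad(a,b)\mapsto a\,w(b)^{-1}.$$
The kernel of this homomorphism is the isotropy group of $T_j$ at a representative of $w$ in $G$. Its order is $|\Lambda^r\varphi_w(\omega_j)|$, if the volume of $T$ is normalized to be $1$. By \eqref{E:isotropy},
$$\Lambda^r\varphi_w\big(\omega_j/|\omega_j|\big)\to0\qquad\text{for every }w\in W.$$
We may assume that the Lie algebras of the $T_j$ converge to an $r$-dimensional subspace $\tau\subset\fr t'\oplus\fr a'$. Then no $\varphi_w$ is injective on $\tau$.

Let $\zeta=(x,x)\in\tau$ be the nonzero element given by Lemma~\ref{L:linear}, and fix any $j$. Write $\zeta=\zeta'+\eta$, with $\zeta'\in\fr t'$ and $\eta\in\fr a'$. The group $\exp(\R\zeta)$ normalizes $U_j$, and it preserves $\Psi_j$ by \eqref{E:inv}. By Lemma~\ref{L:factor} it acts trivially on $M_j$. Since $\zeta'\in\fr u'$, the same is true of $\exp(\R\eta)$.

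The torus $\bar A$ acts effectively on the connected manifold $Y$, so it has a free orbit. Therefore only the elements of $\bar Z_j$ act trivially on $Y/\bar Z_j$, and $\eta$ belongs to the Lie algebra of $Z_j'$. But then $\exp(\R\zeta)$ is an infinite subgroup of $T_j$ which fixes $e\in G$. This contradicts \eqref{E:isotropy}.
\end{proof}

\end{document}
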